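\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[linktocpage=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{theo}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{exmp}[thm]{Example}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Pic}{\operatorname{Pic}}

\begin{document}

\title[Severi varieties of elliptic ruled surfaces]{The irreducible components of the Severi varieties of elliptic ruled surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the irreducible components of the Severi varieties of every $\PP^1$-bundle over every complex elliptic curve, in all genera and in all classes of anticanonical degree at least five. A component is determined by the largest isogeny through which its curves factor. This fails in anticanonical degree four.
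\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Let $\beta$ be a numerical class on a smooth projective surface $S$. The Severi variety $V_g(\beta)$ is the space of integral curves of class $\beta$ and geometric genus $g$, and the Severi problem asks for its irreducible components. The model answer is the following.

\begin{theo}[\cite{Ha86}]
The nonempty Severi varieties of $\PP^2$ are irreducible.
\end{theo}

The proof has two parts: every component degenerates to rational nodal curves, and the nodes of those curves can be permuted arbitrarily. The theorem has been extended to Hirzebruch surfaces \cite{Ty07} and to positive characteristic \cite{CHT23}, and rational curves on del Pezzo surfaces are treated in \cite{Te09}. On irrational surfaces less is known. There are results for primitive classes on general abelian surfaces \cite{Za18} and on general K3 surfaces \cite{BL21}.

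The simplest irrational surfaces are the $\PP^1$-bundles over an elliptic curve $E$. The closest earlier work is that of Bujokas \cite{Bu14}, who described hyperplane sections of the Severi varieties of the trivial bundle and found their components in a restricted range of degrees. Curves on decomposable bundles have been counted in \cite{BGM18, Bl21}, and nonemptiness on $\Sym^2E$ and its blowups is studied in \cite{CDGK23}.

In this paper we treat all $\PP^1$-bundles $S\to E$, with no generality assumption on $E$ or on the bundle, and no restriction on the genus. A curve on $S$ has an evident discrete invariant, the image in $\pi_1(E)$ of the fundamental group of its normalization. We prove that this invariant determines the component as soon as $-K_S\cdot\beta\ge5$, and we list the values that occur (Theorem \ref{main}). The bound $5$ cannot be lowered (Example \ref{sharp}). We do not classify the components in anticanonical degree at most $4$.

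Both parts of the classical proof have to change. The only rational curves on $S$ are the fibers, so the descent stops in genus one. There the Severi variety is usually reducible, and the monodromy on the nodes is usually intransitive. We show in \S\S\ref{s:monodromy}--\ref{s:proof} that both defects disappear in genus two. The descent itself, carried out in \S\S\ref{s:boundary}--\ref{s:lower}, starts by forcing the curves to contain an elliptic curve. This is a degeneration of the kind studied in \cite{CH98, Bu14}, and it produces reducible and nonreduced curves. To return to integral curves we move between boundary strata of the space of stable maps, using that each node persists along a Cartier divisor. Cartier divisors are used in this way to connect strata in \cite{Za17}.

We work over $\CC$.

\section{Notation and preliminaries}

\subsection{Elliptic ruled surfaces}
We recall some standard facts \cite{At57}, \cite[V.2]{Har77}. Let $E=\CC/\Lambda$, and let $S\to E$ be a $\PP^1$-bundle with fiber $F$. Let $\sigma$ be a section of minimal self-intersection $-e$. Then $e\ge-1$. A numerical class $\beta$ is determined by
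$$a=F\cdot\beta\qquad\text{and}\qquad c=c(\beta)=-K_S\cdot\beta .$$
We have $\sigma\cdot\beta=(c-ae)/2$ and $p_a(\beta)=1+(a-1)c/2$. For a section, $c$ is the self-intersection.

If $e>0$, we call $S$ \emph{unstable}. Then $S\setminus\sigma$ is the total space of a line bundle $L$ of degree $e$, whose zero section we denote by $\sigma_\infty$. Every integral curve other than $\sigma$ has $c>0$.

If $e\le0$, we call $S$ \emph{semistable}. Then $-K_S$ is nef. The integral curves with $c=0$ will be called \emph{flat}. They are smooth, elliptic and pairwise disjoint. If one of them moves, they are the reduced fibers of a morphism $\rho:S\to\PP^1$. When $e=-1$ we have $S\cong\Sym^2E$, and the sections with $c=1$ are the curves $\sigma_x=\{\{x,y\}:y\in E\}$.

For a sublattice $\Lambda'\subset\Lambda$ of index $k$, let $S_{\Lambda'}$ be the pullback of $S$ to $\CC/\Lambda'$. It is semistable if $S$ is, and otherwise it has invariant $ke$.

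\subsection{Severi varieties}
All our upper bounds on dimensions come from the following familiar estimate, cf.\ \cite[\S2]{CH98}.

\begin{lem}\label{dim}
Let $D$ be a smooth, possibly empty, curve on a smooth projective surface $X$. Let $T$ be an irreducible family of distinct integral curves not contained in $D$. Let $f:C\to X$ be the normalization of its general member, and $p_1,\dots,p_n$ the points of $f^{-1}(D)$. Then
$$\dim T\le h^0\big(\omega_C(p_1+\dots+p_n)\otimes f^*\OO(-K_X-D)\big).$$
\end{lem}

\begin{proof}
Near a general point of $T$, the curves have a simultaneous normalization with constant contact orders. A tangent vector to $T$ is then represented locally by vector fields along $f$ which are logarithmic along $D$. Wedging with $df$ gives a section of the stated bundle, and this section vanishes only if the image does not move to first order.
\end{proof}

From now on $c\ge1$, and we put
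$$N=c+g-1 .$$

\begin{fact}[see \cite{CH98, DS17}]\label{standard}
(1) Every component of $V_g(\beta)$ has dimension $N$.

(2) If $c\ge3$, its general member has smooth and pairwise transverse branches. If $c\ge4$, it is nodal.

(3) The nodes of an integral nodal curve of genus $g'\le g$ can be smoothed independently. Near such a curve, $\overline{V_g(\beta)}$ has one smooth branch for each set of $g-g'$ nodes.
\end{fact}

These follow from Lemma \ref{dim} with $D=\emptyset$ and from deformation theory, because $\omega_C\otimes f^*\OO(-K_S)$ remains nonspecial after subtracting any $c-1$ points.

Let $W$ be a component of $V_g(\beta)$ with $a\ge1$. Its \emph{lattice} $\Lambda_W\subset\Lambda$ is the image of the fundamental group of the normalization of any member. We call $W$ \emph{primitive} if $\Lambda_W=\Lambda$.

\begin{thm}[Main Theorem]\label{main}
Let $\beta$ be a nef class with $a\ge1$ and $c\ge5$, and let $g\ge1$. Distinct irreducible components of $V_g(\beta)$ have distinct lattices. A sublattice of index $k$ is the lattice of a component if and only if
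$$g=1\ \text{ and }\ k=a,\qquad\text{or}\qquad k\mid a\ \text{ and }\ 2\le g\le 1+\Big(\frac ak-1\Big)\frac c2 .$$
For $g\ge2$, the monodromy group of the nodes on the primitive component is the full symmetric group.
\end{thm}

\begin{exmp}\label{sharp}
The theorem fails for $c=4$. Let $S=E\times\PP^1$, let $E'\to E$ be an isogeny of degree $5$, and map $E'$ to $\PP^1$ by the Weierstrass function $\wp$. Up to automorphisms of $S$, the image is the only curve in its component, so it is nodal. Its eight nodes come from the solutions of $2x+\kappa=0$, where $\kappa\neq0$ lies in the kernel. Two of them lie over each point of $E[2]$, as does one ramification point of $\wp$.

Smoothing any two nodes gives a primitive component of genus $3$. Its curves are hyperelliptic, and the involution covers an involution $z\mapsto t-z$ of $E$. The distribution of the eight Weierstrass points among the four fixed points on $E$ is constant on a component. It is $(5,1,1,1)$ if the two nodes lie over the same point, and $(3,3,1,1)$ otherwise.
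\end{exmp}

\begin{lem}\label{covers}
A component with lattice $\Lambda'$ of index $k$ is the image of a primitive component on $S_{\Lambda'}$, with invariants $a/k$, $c$, $g$. Conversely, the general member of any component of positive genus on $S_{\Lambda'}$ maps birationally to the general member of a component on $S$.
\end{lem}

\begin{proof}
The first claim is clear. A curve on $S_{\Lambda'}$ which does not map birationally is an \'etale cover of its image, of some degree $j\ge2$. Such curves move in dimension $N/j<N$.
\end{proof}

\subsection{Genus one and genus two}
A map of degree $a\ge 1$ from a smooth curve of genus one is the same as a section of some $S_{\Lambda'}$ of index $a$.

\begin{lem}\label{sections}
Let $X$ be an elliptic ruled surface with invariant $e_X$, and let $n\ge1$. The sections of self-intersection $n$ form an irreducible family of dimension $n$, or there are none. They exist if $n\ge e_X$ and $n\equiv e_X \pmod 2$, unless $n=2$ and $X$ is a product.
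\end{lem}

\begin{proof}
Let $X$ be the projectivization of $V$. The sections are given by nowhere vanishing elements of $H^0(V\otimes A)$, where $A$ is a line bundle and $\deg(V\otimes A)=n$. If $V$ is semistable, then $H^1(V\otimes A)=0$, so we get an open subset of a $\PP^{n-1}$-bundle over a component of the Picard scheme. Computing $h^0(V\otimes A(-x))$ shows that it is nonempty, apart from the stated exception.

If $V=\OO\oplus L$ is unstable, a section is a pair $(u,v)\in H^0(A)\oplus H^0(A\otimes L)$ with $u\ne0$ and no common zeros, up to scalars. These form a nonempty open subset of a vector bundle over the space of effective divisors of degree $(n-e_X)/2$.
\end{proof}

Let $Z\subset X$ be a scheme of length $\ell$ which embeds in the base curve. Sections containing $Z$ correspond to sections of the elementary transform of $X$ along $Z$ which avoid certain points, one for each point of $Z$. The self-intersection drops by $\ell$. So Lemma \ref{sections} applies to them too.

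Given $W$, we write $M$ for the closure in $\overline{\mathcal M}_g(S,\beta)$ of the normalizations of its members.

\begin{fact}\label{cartier}
Fix $f_0\in M$ and $s$ nodes of its source. Near $f_0$, each component of the locus in $M$ where these nodes persist has dimension at least $N-s$.
\end{fact}

Indeed, each node contributes one equation, its smoothing parameter. Compare \cite[\S5.2]{Za17}.

We say that $W$ is \emph{pinched} if $M$ contains a map which is birational onto its image and whose source is irreducible with exactly one node. By Fact \ref{cartier}, $\overline W$ then contains a component of $V_{g-1}(\beta)$.

\begin{prop}\label{genus2}
Assume that $c\ge5$, or that $S$ is unstable, or that $S=\Sym^2E$ and $\beta=2\sigma$. Then a component of $V_2(\beta)$ is determined by its lattice, and it is pinched.
\end{prop}

\begin{proof}
By Lemma \ref{covers} we may restrict to primitive components. If $p_a(\beta)=2$, we are in the last case, or else $e=1$ and $a=c=2$. The curves are then the smooth members of an irreducible continuous system.

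Otherwise we use the theorem of Gabai and Kazez \cite{GK87}, see also \cite{Bu14}: the covers $C\to E$ of given genus and degree which are surjective on $\pi_1$ form an irreducible family. Over such a cover we describe the sections of the pullback of $S$ as in Lemma \ref{sections}. In the semistable case $V\otimes A$ is semistable of slope $c/2>2$. In the unstable case $\deg(A\otimes L)=(c+ae)/2>2$. In both cases $H^1$ vanishes, so there is at most one primitive component.

Now choose $\Lambda_1$ with $\Lambda/\Lambda_1$ cyclic of order $a$, generated by $\kappa$. Let $\Sigma$ be a general section of $S_{\Lambda_1}$ with $\Sigma^2=c$. Since $\Sigma\cdot\kappa\Sigma=c>0$, there is a point $P$ with $P,\kappa P\in\Sigma$. Gluing these two points gives a birational stable map of genus two to $S$. Such maps move in dimension $c$, whereas the space of stable maps has dimension at least $c+1$. So the map can be smoothed, and its smoothings are primitive.
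\end{proof}

\section{Boundary strata}\label{s:boundary}

\subsection{A dimension count}
A maximal connected contracted subcurve of a stable map will be called a \emph{ghost}. A node is \emph{ordinary} if it lies on no ghost. We put
$$\nu(f)=\#\{\text{ordinary nodes}\}+2\,\#\{\text{ghosts}\}.$$

\begin{defn}
A stable map is \emph{admissible} if the following hold.

(1) Its ghosts have arithmetic genus zero.

(2) Its noncontracted components have distinct images, and none of them has $c<0$.

(3) At most one noncontracted component $Y$ is distinguished as \emph{special}. It is smooth of genus one and meets each ghost at most once.

(4) Every other noncontracted component either maps birationally onto a curve which is not flat, or is a \emph{multiple fiber}. By this we mean a smooth rational cover of a fiber of $S\to E$, of degree at least two, with exactly two nodes, whose images are distinct.
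\end{defn}

In a family of stable maps, a component with flat image is \emph{free} if it can be moved while the rest of the map stays fixed.

\begin{lem}\label{count}
Let $\Delta$ be an irreducible family in $\overline{\mathcal M}_g(S,\beta)$ whose closure contains an admissible map, and let $f$ be its general member. Put $\epsilon=1$ if $f$ has a free component and $\epsilon=0$ otherwise. Then
$$\dim\Delta\le N-\nu(f)+\epsilon .$$
If equality holds, the noncontracted components which are not flat vary independently. Each of them is a multiple fiber or maps birationally onto the general member of a component of a Severi variety.
\end{lem}

\begin{proof}
The map $f$ is a partial smoothing of the admissible one, so it satisfies (1) and (2). Suppose first that it is admissible. A noncontracted component $B$ of geometric genus $g_B$ which is not flat has at most $c(B)+g_B-1$ moduli. A flat one contributes $\epsilon$, and has $c(B)+g_B-1=0$. The gluing points are determined up to finitely many choices, and a ghost with $v$ attaching points has at most $v-3$ moduli. The formula for the arithmetic genus gives
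$$\sum_B\big(c(B)+g_B-1\big)=N-\#\{\text{ordinary nodes}\}-\sum_{\text{ghosts}}(v-1),$$
and the claims follow.

A component whose limit contains a birational component is itself birational. So the only other possibility is that $f$ has a nonbirational component $B$ formed from $Y$, ghosts, and $t\ge1$ multiple fibers. Then $c(B)\ge4t$. The image of $B$ has some genus $\gamma\ge1$ and at most $c(B)/2+\gamma-1$ moduli. The cover has at most $2g_B-2-2(2\gamma-2)$ branch points. At most $1+t-g_B$ further moduli come from gluing $B$ to itself. The total is at most $c(B)/2+t+g_B-1<c(B)+g_B-1$, so the inequality is strict in this case.
\end{proof}

\begin{lem}\label{nofreetail}
In a family contained in $M$, a free component has at least two nodes.
\end{lem}

\begin{proof}
Suppose that it has only one. As the component moves through the fibers of $\rho$, its node becomes a point where $\rho\circ f$ is unramified on the other branch. A nearby map with smooth source then has a subsurface of positive genus which $\rho$ maps properly, with degree one, onto a disc. This is impossible.
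\end{proof}

\subsection{Bridges and tails}
Consider a divisor in $M$ whose general member has source $Y\cup R$, with $Y$ and $R$ smooth, and $Y$ of genus one with flat image. We call it a \emph{bridge divisor} if $Y$ is free and meets $R$ twice. We call it a \emph{tail divisor} if $Y$ meets $R$ once and $R$ normalizes the general member of a component of a Severi variety. In both cases $c(R)=c$.

\begin{prop}\label{divisors}
Let $f_0\in M$ be admissible.

(a) If $f_0$ has a nonseparating node, then $W$ is pinched or $M$ has a bridge divisor. If moreover $f_0$ has no flat component, or the node is ordinary and does not lie on the flat component, then $W$ is pinched.

(b) If $f_0$ has a flat component with only one node, and another component is birational, then $M$ has a tail divisor.
\end{prop}

\begin{proof}
Let $f$ be general in a divisor through $f_0$ on which the node in question persists. By Lemma \ref{count}, either $\nu(f)=1$, or $\nu(f)=2$ and there is a free component. A free component meets no ghost, because the other branches at a ghost fix its image. By Lemma \ref{nofreetail}, in the second case there are exactly two nodes, and both lie on the free component. This proves (a).

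In (b) the flat component is not free, by Lemma \ref{nofreetail}. So $\nu(f)=1$, and equality holds in Lemma \ref{count}.
\end{proof}

\section{Splitting off an elliptic curve}\label{s:split}

We choose a smooth curve $D\subset S$ and a component $D_0$ of it as follows.
\begin{itemize}
\item If $e>0$, let $D=\sigma+\sigma_\infty$ and $D_0=\sigma_\infty$.
\item If $e=0$, let $D=D_0=\sigma$.
\item If $e=-1$, let $D=D_0=\{\{x,x+\eta\}:x\in E\}$, where $\eta$ has order two.
\end{itemize}
Then $-K_S-D$ is numerically $\sigma$ if $e=0$, and numerically trivial otherwise. Write $\delta(\Gamma)=-(K_S+D)\cdot\Gamma\ge0$. By Lemma \ref{dim}, integral curves $\Gamma\not\subset D$ with $c(\Gamma)>0$, of genus $\gamma$ and with $n$ branches meeting $D$, move in dimension at most
\begin{equation}\label{logdim}
\gamma-1+n+\delta(\Gamma).
\end{equation}

\begin{prop}\label{split}
Let $g\ge2$. Then $M$ contains an irreducible family $\mathcal T$ whose general member is admissible and has the following properties.

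(1) It has a special component $Y$, which maps onto $D_0$. Every node lies on $Y$ or on a ghost meeting $Y$.

(2) The images $\Gamma_1,\dots,\Gamma_r$ of the other noncontracted components $R_1,\dots,R_r$ vary independently, each in a family of dimension \eqref{logdim}.
\end{prop}

\begin{proof}
Let $d=D\cdot\beta$, and let $\mathcal Z\subset\overline W\times\Sym^dD$ be the closure of the set of pairs $(\Gamma,\Gamma\cap D)$. On $\mathcal Z$, the equation of $\Gamma$ restricts on $D_0$ to a scalar multiple of the equation of the second coordinate. Hence the condition $\Gamma\supset D_0$ is locally given by one equation.

This equation has solutions. If $S$ is semistable, a fiber of $\mathcal Z\to\Sym^dD$ has dimension at least $N-d\ge1$. It lies in finitely many linear systems, because $\Pic^0S\to\Pic^0D$ is finite. So one of its curves passes through a further point of $D$, and therefore contains $D$. If $S$ is unstable, scale the fibers of $L$ towards zero. The limit of a member of $W$ contains $\sigma_\infty$ and not $\sigma$.

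We obtain a family of pairs $(\Gamma,Z)$ of dimension $N-1$, with $\Gamma\supset D_0$, and with $\Gamma\not\supset\sigma$ in the unstable case. Choose an irreducible family of corresponding stable limits which dominates it, and let $f:C\to S$ be a very general member.

\emph{The divisor $Z$.} Let $Y_1,\dots,Y_k$ be the connected components of $f^{-1}(D)$ which are not mapped to points. They have arithmetic genera $h_j\ge1$. Let $R_i$ be the normalizations of the remaining noncontracted components, and $g_i$ their genera. Suppose that $R_i$ has $m_i$ points on $\bigcup Y_j$ and $\alpha_i$ other points over $D$.

In a smoothing of $f$, the points over $D$ specialize into $f^{-1}(D)$. This gives a decomposition $Z=Z_0+Z_1+\dots+Z_k$, where $Z_j$ comes from $Y_j$ for $j\ge1$. The divisor $Z_0$ is the sum of the $\sum\alpha_i$ remaining points, counted with their contact orders. For $j\ge1$, the degree of $Z_j$ is $D\cdot f_*Y_j$ plus the contact orders of the branches attached to $Y_j$, so it is positive.

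The class of $Z_j$ in $\Pic D_0$ is determined by $\Gamma$ up to countably many choices. To see this, take a regular model of the smoothing, and let $\mu_u$ be the multiplicity of a component $C_u$ of the central fiber in the pullback of $D_0$. Then $f^*\OO(D_0)|_{C_u}$ is represented by the horizontal part of the pullback plus $\sum_{w\neq u}(\mu_w-\mu_u)\,C_w\cap C_u$. Push forward to $D_0$ and sum over the components lying over $Y_j$. The internal nodes cancel. Hence $Z_j$ is linearly equivalent to an integer combination of $D_0|_{D_0}$ and the images of the attaching points.

\emph{The count.} It follows that, for fixed $\Gamma$, the divisor $Z$ has at most $d-\sum\alpha_i-k$ moduli. The image of a flat $R_i$ has at most $1\le g_i$ moduli, and the other images are bounded by \eqref{logdim}. Put
$$X=\sum_{R_i\text{ not flat}}(g_i-1+m_i)+\sum_{R_i\text{ flat}}g_i .$$
Since $\delta(\beta)=c-d$, we get
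\begin{equation}\label{ineq1}
N-1\le X+c-k .
\end{equation}
Next consider the bipartite graph whose vertices are the $Y_j$ and the nonflat $R_i$, with its $\sum m_i$ edges. Its cycles contribute to the genus of $C$, so
\begin{equation}\label{ineq2}
g\ge X+1+\sum_j(h_j-1).
\end{equation}
Together these give $k+\sum(h_j-1)\le1$. Thus $k=h_1=1$, and equality holds in \eqref{ineq1} and \eqref{ineq2}.

\emph{Consequences of equality.} The curve $Y_1$ consists of a smooth genus one curve $Y$ and ghosts of genus zero. Equality in \eqref{ineq2} says that the graph is connected, and that $C$ has no further cycles and no ghosts of positive genus. Equality in \eqref{ineq1} says that the images of the $R_i$ are distinct and vary independently in families of the maximal dimension. A flat $R_i$ would therefore be free and have a single node, which Lemma \ref{nofreetail} forbids. This proves (1) and (2).

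Finally, suppose that $R_i$ is not birational. Equality forces it to have the same genus as $\Gamma_i$ and to be totally ramified over each branch meeting $D$. It also forces $\alpha_i=\delta(\Gamma_i)=0$. So $\Gamma_i$ is a fiber, $e=-1$, and $R_i$ is attached at the two points of $\Gamma_i\cap D$. That is, $R_i$ is a multiple fiber.
\end{proof}

\section{Lowering the genus}\label{s:lower}

The aim of this section is the following statement.

\begin{thm}\label{pinch}
Let $g\ge2$. If $S$ is unstable or $c\ge5$, every component of $V_g(\beta)$ is pinched.
\end{thm}

\subsection{Unstable surfaces}
There are no flat curves in this case. We use induction on $c$, and by Proposition \ref{genus2} we may assume $g\ge3$. If the general member of $\mathcal T$ has a nonseparating node, Proposition \ref{divisors}(a) applies.

Otherwise, take a divisor on which one of its nodes persists. By Lemma \ref{count}, the general member has two components, which vary independently. One of them has genus at least two, and is general in a component of a Severi variety with smaller $c$. By induction it degenerates to a birational map with one node. We keep the other component fixed and general. The limit is admissible and has a nonseparating node, so Proposition \ref{divisors}(a) applies again.

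\subsection{Semistable surfaces}
A semistable $S$ carries a vector field which lifts $\partial/\partial z$ and is tangent to $D$. For $e=0$ it comes from a flat connection, and for $e=-1$ from the translations of $E$. We refer to its flow as \emph{translation}.

\begin{lem}\label{trichotomy}
Let $S$ be semistable and $W$ primitive, with $c\ge5$ and $g\ge2$. Then $W$ is pinched, or $M$ has a bridge divisor or a tail divisor.
\end{lem}

\begin{proof}
By Proposition \ref{divisors}, we may assume that the general member of $\mathcal T$ has only separating nodes and that $r\ge2$. Each $R_i$ is then birational and has one node. The family of $\Gamma_i$ has maximal dimension, so it is invariant under translation. Hence the attaching points move independently along $Y$, and there are no ghosts. Let $R_1$ have the largest genus, which is at least one.

Take a component $\Delta\supset\mathcal T$ of the locus where the nodes of $R_3,\dots,R_r$ persist. By Fact \ref{cartier} and Lemma \ref{count}, its general member is $B\cup R_3\cup\dots\cup R_r$, where $B$ is a birational smoothing of $Y\cup R_1\cup R_2$. All these curves are general in their Severi components and vary independently. Let $M_B$ be the space $M$ associated with the component of $B$.

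Translate $R_2$ until its attaching point on $Y$ reaches that of $R_1$. We obtain a map $f_0\in M_B$ in which $Y$, $R_1$ and $R_2$ are joined by a ghost, so that $Y$ has only one node.

\emph{Case 1: we can arrange that $\Gamma_1\ne\Gamma_2$ in $f_0$, or $c(R_1)\ge2$.} We claim that $M_B$ has a tail divisor. If $\Gamma_1\ne\Gamma_2$, this is Proposition \ref{divisors}(b). If the images must coincide, both move in one-dimensional families, so they have genus one by \eqref{logdim}. Put $c_0=c(R_1)\geq 2$. A divisor through $f_0$ on which the node of $Y$ persists has dimension $2c_0+1$. By Lemma \ref{nofreetail}, its members in which the complement of $Y$ has degree two over an elliptic curve form a family of dimension at most $c_0+2$. So its general member is admissible, and the claim follows from Proposition \ref{divisors}(b).

Let $Y'\cup R'$ be general in this tail divisor. The curve $R'$ moves in dimension at least two. For $i\ge3$ the family of $R_i$ is invariant under translation, so it has no base points, and $R_i$ is attached at a general point of $B$. The evaluation map from the pointed curves $R_i$ to $S$ is a locally trivial fibration over a dense open set. We can therefore specialize $B$ to $Y'\cup R'$ within the closure of $\Delta$, in such a way that $R_3,\dots,R_r$ stay general and are attached at general points of $R'$. The limit is admissible, and Proposition \ref{divisors}(b) gives a tail divisor in $M$.

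\emph{Case 2: Case 1 fails for every choice of $R_2$.} Then $e=-1$, and all the $\Gamma_i$ are translates of one genus one curve with $c=1$. In particular $r=c\ge5$. Translation by an element of the lattice of $Y$ brings the attaching point back to itself, so it must preserve $\Gamma_i$. It fixes the unique point of $\Gamma_i\cap D$, so it acts trivially on $R_i$. Hence the lattice of $Y$ is contained in the common lattice of the $R_i$. Since $W$ is primitive, the latter is $\Lambda$, and the $R_i$ are sections $\sigma_x$ of $\Sym^2E$.

The curve $B$ has genus three and moves in dimension four. By Lemma \ref{dim}, genus three curves in $E\times E$ move in dimension at most three. So $B$ does not lift to the double cover $E\times E\to S$. In other words, the pairs consisting of a point of $B$ and a section $\sigma_x$ through it form an irreducible curve. We can therefore specialize $R_3$ and $R_4$ to the two different sections through one general point of $B$. The limit is admissible, with a ghost joining $B$, $R_3$ and $R_4$.

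Keep the node between this ghost and $B$, and the nodes of $R_5,\dots,R_r$. By Fact \ref{cartier} and Lemma \ref{count}, the general such map is $B\cup Q\cup R_5\cup\dots\cup R_r$. Here $Q$ is a general genus two curve of class $2\sigma$, and it varies independently of the others. By Proposition \ref{genus2}, $Q$ degenerates to a birational map with one node. Now Proposition \ref{divisors}(a) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pinch} for semistable $S$]
We use induction on $g$, starting from Proposition \ref{genus2}. Let $g\ge3$. By Lemma \ref{covers} we may assume that $W$ is primitive, so Lemma \ref{trichotomy} applies.

Suppose that $M$ has a tail divisor, with general member $Y\cup R$. By induction, $R$ degenerates to a birational map with one node. The limit of $Y\cup R$ is admissible, even if $Y$ comes to pass through that node. By Proposition \ref{divisors}(a), $W$ is pinched or $M$ has a bridge divisor.

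So suppose that $M$ has a bridge divisor, with general member $Y\cup R$. By Lemma \ref{count}, $R$ is general in a component of genus $g-2$. If $g\ge4$, let $R$ acquire a node by induction, and keep $Y$ general. The new node is ordinary and does not lie on $Y$, so $W$ is pinched by Proposition \ref{divisors}(a).

If $g=3$, then $R$ is a section of some $S'=S_{\Lambda'}$, attached to $Y$ at two points $P_1,P_2\in S'$. As $R$ and $Y$ both move, $P_1$ is a general point of $S'$. The sections through $P_1$ and $P_2$ form an irreducible family, so all of them occur in our divisor. Let $R'$ be a general section through $P_1$ of self-intersection $c-2$, and let $F$ be the fiber through $P_2$. The normal bundle of $R'+F$, twisted down by $P_1+P_2$, has degree $c-2$ on $R'$ and $0$ on $F$. Hence $R'+F$ is a limit of sections through $P_1$ and $P_2$. Thus $M$ contains the admissible map with source $Y\cup R'\cup F$. The node $R'\cap F$ is ordinary, nonseparating and not on $Y$, so $W$ is pinched.
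\end{proof}

\section{The monodromy of the nodes}\label{s:monodromy}

In this section $\beta$ is nef, $a\ge2$ and $c\ge5$. Fix $\Lambda_1\subset\Lambda$ of index $a$. Put $E'=\CC/\Lambda_1$ and $S'=S_{\Lambda_1}$, and let $e'$ be the invariant of $S'$. The group $G=\Lambda/\Lambda_1$ acts freely on $S'$ with quotient $S$. Let $U$ be the irreducible family of sections $\Sigma\subset S'$ with $\Sigma^2=c$.

The image in $S$ of a general $\Sigma$ is nodal. Each node comes from a pair $P,\kappa P\in\Sigma$ with $0\ne\kappa\in G$, and we call $\pm\kappa$ its \emph{label}. There are $c$ nodes with a given label, or $c/2$ if $2\kappa=0$. In either case there are at least three.

We call the case $e'=c$ the \emph{linear case}. There $U=H^0(E',L')$, where $L'$ is the pullback of $L$ and has degree $c$.

\subsection{Tangent branches}

\begin{lem}\label{transposition}
In the space of birational immersions from smooth curves of genus $g$, consider an irreducible divisor whose general member has two tangent branches. A small loop around it exchanges two nodes and fixes all the others.
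\end{lem}

\begin{proof}
The normal bundle has degree at least $2g+3$. So the space is smooth, and its tangent vectors have arbitrary restrictions to any subscheme of length four. A tangency which persists along the divisor imposes on its tangent vectors a nonzero condition, supported at the two branches. A second tangency, or a contact of higher order, would impose a second, independent condition. So there is exactly one tangency. It is simple, and the discriminant of the two nearby intersection points vanishes to first order.
\end{proof}

\begin{lem}\label{tacnode}
Let $\kappa\ne0$, let $\xi\subset S'$ be a general point together with a general tangent direction, and put $Z=\xi\cup\kappa\xi$. Then some member of $U$ contains $Z$.
\end{lem}

\begin{proof}
In the linear case this holds because $c\ge5$. Otherwise, let $X$ be the elementary transform of $S'$ along $Z$. We need a section of $X$ of self-intersection $n=c-4$ which avoids two given points.

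A section of $S'$ of self-intersection $m$ which meets $Z$ in length $j$ has self-intersection $m+4-2j$ on $X$. If $j\ge3$, it contains $\xi$ or $\kappa\xi$, so $m\ge2$. To treat $j=4$, we count pairs consisting of a section and a $\xi$ such that it contains $\xi\cup\kappa\xi$. Sections invariant under $\kappa$ give a family of dimension at most $m/2+1$. The others give dimension at most $m$, and at most $m-1$ if $m\ge3$, by Fact \ref{standard}(2). Since $\xi$ has three moduli, $j=4$ forces $m\ge4$, and there are only finitely many sections with $j=m=4$.

It follows that $e_X\le\max(0,e'-4)\le n$. Moreover $X$ is not a product. Indeed, infinitely many sections with $m+4-2j=0$ would include two through the same subscheme of $Z$, so $j\le m$, and then $j=m=4$. Thus sections of self-intersection $n$ exist by Lemma \ref{sections}. If $n\ge2$, their normal bundles are globally generated, so they have no base points. If $n=1$, then $e_X=-1$ because we are not in the linear case, and again there are no base points.
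\end{proof}

\begin{prop}\label{mono1}
The monodromy group of the nodes over $U$ contains every permutation which preserves the labels.
\end{prop}

\begin{proof}
Fix $\kappa\ne0$. By Lemma \ref{tacnode}, the pairs $(\Sigma,\xi)$ with $\Sigma\supset\xi\cup\kappa\xi$ have a component of dimension $c-1$. Nonbirational sections contribute at most $c/2+1<c-1$. So we obtain a divisor as in Lemma \ref{transposition}, and hence a transposition of two nodes with label $\pm\kappa$.

Now consider the triples $(\Sigma,P_1,P_2)$ such that the pairs $P_i,\kappa P_i\in\Sigma$ give two distinct nodes of a nodal image. Every component of this space has dimension $c$. By Lemma \ref{sections}, its nonempty fibers over $S'\times S'$ are irreducible of dimension $c-4$. So it is irreducible. The monodromy is therefore $2$-transitive on the nodes with label $\pm\kappa$, and contains all their transpositions.
\end{proof}

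\subsection{Triple points}

\begin{lem}\label{triple}
Let $0,\kappa_1,\kappa_2\in G$ be distinct. There are a birational $\Sigma\in U$ and a point $P$ such that $P,\kappa_1P,\kappa_2P\in\Sigma$, and the three corresponding branches in $S$ are pairwise transverse.
\end{lem}

\begin{proof}
In the linear case, take a general section of $L'$ vanishing at $x$, $x+\kappa_1$ and $x+\kappa_2$, for general $x$. Its derivatives at any two of these points are independent, because the relevant twist of $L'$ is nontrivial of degree $c-5\ge0$. Adding sections pulled back from $E$ does not affect the difference between $\Sigma$ and its translates. The section is birational because those invariant under some element of $G$ and vanishing at $x$ form spaces of dimension at most $c/2-1<c-3$.

Otherwise there are sections of self-intersection $c-2$. Let $\Sigma'$ be a general one, and choose $P$ with $P,\kappa_1P\in\Sigma'$. These two branches are transverse by Fact \ref{standard}(2). We claim that $\kappa_2P\notin\Sigma'$. For $c\ge6$ this is again Fact \ref{standard}(2).

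Suppose that $c=5$ and the claim fails. The three points then impose dependent conditions on the normal bundle of $\Sigma'$, which is therefore $\OO(P+\kappa_1P+\kappa_2P)$. Any two of them impose independent conditions, so $P$ is a general point of $S'$. Since $c$ is odd, $e'$ is $3$ or $-1$. If $e'=3$, the normal bundle is the fixed bundle $L'$, so $P$ is not general. If $e'=-1$, then $S'=\Sym^2E'$, and $G$ acts by translations. The sections through the three points form a one-dimensional family. They cut out the normal bundle on $\Sigma'$, so they are linearly equivalent to it. Hence the three points lie in one fiber of the map given by $|\Sigma'|$. This map sends $\{u,v\}$ to the line through $u$ and $v$ in a plane cubic model of $E'$, so its fibers have the form $\{u,v\},\{v,w\},\{w,u\}$. Translations preserve the difference $\pm(u-v)$, so $u-v$ is torsion. Again $P$ is not general, and the claim follows.

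Let $F$ be the fiber through $\kappa_2P$. The curve $\Sigma'+F$ maps birationally to $S$ and has the required three transverse branches. Its normal bundle, twisted down by the three points, has degree $c-3\ge2$ on $\Sigma'$ and $0$ on $F$. So it can be smoothed to a section through the three points.
\end{proof}

\begin{prop}\label{mono2}
Let $W_2$ be the genus two component obtained by smoothing one node, with label $\pm\kappa_1$. Its monodromy group contains every permutation of the remaining nodes which preserves the labels modulo $\langle\kappa_1\rangle$.
\end{prop}

\begin{proof}
By Fact \ref{standard}(3), a loop in $U$ which fixes the chosen node can be pushed into $W_2$. So Proposition \ref{mono1} gives all permutations which preserve the labels. It remains to exchange a node with label $\pm\kappa$ and one with label $\pm(\kappa+\kappa_1)$, whenever $\kappa$ and $\kappa+\kappa_1$ are nonzero.

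Apply Lemma \ref{triple} with $\kappa_2=-\kappa$. On a nearby general section, the three branches meet in nodes with labels $\pm\kappa_1$, $\pm\kappa$ and $\pm(\kappa+\kappa_1)$. By Proposition \ref{mono1} we may take the first to be the chosen node.

Glue $P$ to $\kappa_1P$. The resulting stable map is unobstructed, and the smoothing parameter $\varepsilon$ of its node is a coordinate on its deformation space. The first two branches deform to a curve $xy=\varepsilon$, which the third branch meets in two points. Their discriminant has nonzero derivative with respect to $\varepsilon$, since the branches are pairwise transverse. It does not vanish identically on $\varepsilon=0$, since the general genus one curve is nodal. So it vanishes along a smooth divisor whose general member has a smooth source and two tangent branches. Lemma \ref{transposition} gives the required transposition.
\end{proof}

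\section{Proof of the main theorem}\label{s:proof}

\subsection{Keeping the lattice}
Lowering the genus may shrink the lattice. We first show that this can be avoided.

\begin{prop}\label{keep}
Let $c\ge5$ and $g\ge2$. The closure of any component $W$ of $V_g(\beta)$ contains a component of $V_2(\beta)$ with the same lattice.
\end{prop}

\begin{proof}
By Theorem \ref{pinch}, $\overline W$ contains components of genus two. Choose one, $W_2$, whose lattice $\Lambda_2$ is maximal. By Fact \ref{standard}(3), $W$ is obtained from a general member of $W_2$ by smoothing a set $I$ of nodes. The lattice $\Lambda_W$ is generated by $\Lambda_2$ and the classes of loops through these nodes.

Suppose that $\Lambda_2\ne\Lambda_W$. Then smoothing a single node of $I$ gives a genus three component $W_3\subset\overline W$ whose lattice $\Lambda_3$ is strictly larger than $\Lambda_2$. As $\Lambda_3/\Lambda_2$ is cyclic, there is a basis $u,v$ of $\Lambda_3$ with $\Lambda_2=\langle u,nv\rangle$. Let $m=a/[\Lambda:\Lambda_2]\ge2$, and put $\Lambda_1=\langle u,mnv\rangle$. This lattice has index $a$ in $\Lambda$.

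By Proposition \ref{genus2}, $W_2$ is obtained from a general genus one curve with lattice $\Lambda_1$ by smoothing a node with label $\pm nv$. Then $W_3$ is obtained by smoothing one more node, with a label $\pm sv$ such that $s$ is a unit modulo $n$. By Proposition \ref{mono2}, we may replace $s$ by any integer congruent to it modulo $n$. So we may assume that $s$ is a unit modulo $mn$. Smoothing only this second node gives a genus two component in $\overline{W_3}$ with lattice $\Lambda_3$. This contradicts the maximality of $\Lambda_2$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{main}]
For $g=1$ the theorem follows from Lemmas \ref{covers} and \ref{sections}. Let $g\ge2$. By Lemma \ref{covers}, it suffices to show that there is exactly one primitive component when $g\le p_a(\beta)$.

For existence, take $\Lambda_1$ with $\Lambda/\Lambda_1$ cyclic of order $a$. A general genus one curve with this lattice has $p_a(\beta)-1$ nodes. Smooth $g-1$ of them, including one whose label $\kappa_1$ is a generator.

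Now let $W$ be any primitive component. By Propositions \ref{keep} and \ref{genus2}, $\overline W$ contains the unique primitive component $W_2$ of genus two. So $W$ is obtained from a general member of $W_2$ by smoothing some set of $g-2$ nodes. Since $\kappa_1$ is a generator, Proposition \ref{mono2} shows that the monodromy group of $W_2$ is the full symmetric group. Hence all such sets give the same component. Finally, loops which fix the chosen set can be pushed into $W$, and they induce every permutation of the remaining nodes.
\end{proof}

\end{document}
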